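\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\setlist{itemsep=0pt,topsep=2pt,leftmargin=7mm}

\newcommand{\END}{\hfill\ensuremath{\vartriangleleft}}
\newcommand{\df}[1]{{\it #1}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\img}{\operatorname{img}}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
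\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}

\title{Projective isomorphisms between varieties of fixed dimension\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the projective isomorphisms between two irreducible varieties of fixed dimension
and degree at most $d$ can be computed with $d^{O(1)}$ operations in any ground field of characteristic zero.
The varieties may be singular or irrational, and their embedding dimension is not bounded.
Over $\Q$, projective equivalence is therefore decidable in randomized polynomial time.
The method compares jets at a single point and rests on a growth estimate for orbits of unipotent groups.
The same bounds follow for affine, Euclidean and M\"obius isomorphisms,
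and for birational maps between smooth varieties of general type.
\\[2mm]
{\bf MSC2020:} 14Q15, 14Q20, 14J50, 14L30
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let two irreducible varieties of dimension $n$ in $\P^N$ be given by polynomials of degree at most~$d$.
A projective isomorphism between them has about $N^2$ unknown entries, and $N$ can be as large as a power of~$d$.
Eliminating these unknowns directly gives only exponential bounds, even for surfaces.
We prove that, for each fixed~$n$, a polynomial number of field operations suffices to find all such isomorphisms.
The procedure is Algorithm~\ref{alg:main} and the precise statement is Theorem~\ref{thm:main}.

Throughout, $k$ is a field of characteristic zero with algebraic closure~$\F$.
For $n\geq 1$ and $d\geq 2$, let $\cM(n,d)$ be the set of rational maps
\[
f=(f_0:\ldots:f_N)\colon \dom f\dashrightarrow \P^N,
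\qquad
\dom f=\{x\in\F^{n+1}\mid h_f(x)=0\},
\]
where $h_f,f_0,\ldots,f_N\in k[x_1,\ldots,x_{n+1}]$ have degree at most~$d$ and the following holds:
\begin{itemize}
\item $h_f$ is irreducible over $\F$ and $h'_f:=\partial h_f/\partial x_{n+1}\neq 0$;
\item the closure $\img f$ of the image has dimension $n$ and lies in no hyperplane.
\end{itemize}
Rational parametrizations, birational or not, are the case $h_f=x_{n+1}$.
Every non-degenerate geometrically irreducible variety over $k$ of dimension $n$ and degree at most $d$
is $\img f$ for some $f\in\cM(n,d)$ (see Remark~\ref{rmk:all}).
For $f,g\in\cM(n,d)$ with the same $N$ we put
\[
\cP(f,g):=\{A\in\operatorname{PGL}_{N+1}(\F)\mid A(\img f)=\img g\}.
\]
Our problem is the following:
\begin{center}
\it For fixed $n$, compute $\cP(f,g)$ at a cost that is polynomial in $d$.
\end{center}

Projective isomorphisms between rational curves are treated in \cite{HJ,BLV},
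and between surfaces with base point free parametrizations in \cite{HJS}.
J\"uttler, Lubbes and Schicho \cite{JLS} admit base points.
They reduce birationally parametrized surfaces by adjunction to five base cases and solve two of them.
See \cite{AHCG} for Euclidean symmetries and for further references from geometric modeling.
In arbitrary dimension, projective equivalence is decidable \cite[Proposition~5.1]{Yas},
and so is birational equivalence for varieties of general type \cite{Poo}.
The Lie algebra of $\cP(f,f)$ for a parametrized variety can be found in randomized polynomial time \cite{BDGMM},
but it does not detect finite symmetry groups or decide equivalence.
We are not aware of a published polynomial bound that covers all varieties of some dimension $n\geq 2$.

We use neither adjunction nor a classification. Instead we compare Taylor expansions at one point.
This idea goes back to Cartan (see \cite{FO}), and Hess \cite{Hess} used it to compute isomorphisms between curves.
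The image of the point and the derivative there involve a bounded number of unknowns.
All other unknowns, which are polynomially many, form a unipotent group.
It is classical that an orbit of such a group can be described one coordinate at a time;
see \cite[Section~3.1]{CG}, and \cite{Luks} for finite fields.
However, the resulting equations can have exponential degree,
and here they have to be solved for the remaining unknowns.
Our main technical step is Lemma~\ref{lem:growth}, which shows that
a suitably normalized solution has only polynomial growth \emph{on the orbit}.
Polynomial bounds for orbit problems were obtained in \cite{Kad} for a fixed group and in \cite{BDMWW} for tori.

Our algorithm is deterministic if we count field operations.
If we count bit operations over~$\Q$, then we obtain a randomized decision procedure;
we do not bound the bit size of the isomorphisms.
The exponent depends on $n$, and we make no claim of practical efficiency.

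Section~\ref{sec:pre} collects the tools that we cite.
In Section~\ref{sec:jets} we show that jets at polynomially many points detect all projective isomorphisms.
In Section~\ref{sec:red} we turn this into an orbit problem and state the two theorems.
Section~\ref{sec:app} contains applications, and the theorems are proved in Section~\ref{sec:proofs}.

\section{Basic concepts and notation}
\label{sec:pre}

An \df{operation} is an addition, subtraction, multiplication, division or zero test in~$k$,
or a bit operation for bookkeeping.
Polynomials are stored densely and are never factored.
The constants in $O(1)$ depend only on the quantities that are declared to be fixed, and $n$ is always fixed.
Notice that $N<\binom{d+n+1}{n+1}=d^{O(1)}$, since $f_0,\ldots,f_N$ are linearly independent.

We \df{represent} a finite set of points or matrices over $\F$
as the values of polynomials over $k$ at the zeros of zero-dimensional ideals in a bounded number of variables.
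The \df{degree} of a closed set is the sum of the degrees of its irreducible components.
We use the following known facts about polynomials in a fixed number of variables.

\begin{proposition}
\label{prp:tools}
Fix $s$, and let $Z\subset\F^s$ be the zero set of linearly independent polynomials over $k$ of degree at most $D\geq 2$.
\begin{itemize}
\item[\bf a)] \cite{Hei}
We have $\deg Z\leq D^s$, and intersecting with a hypersurface of degree $e$ multiplies the degree by at most~$e$.
In any affine or projective space, a closed set of degree $\Delta$ is the zero set of polynomials of degree at most~$\Delta$.
\item[\bf b)] {\rm(Hermann; see \cite[Section~3]{Asch})}
Consider $q$ linear equations over a polynomial ring in $s$ variables over a field, with coefficients of degree at most $D$.
If there is a solution, then there is one of degree $(qD)^{O(1)}$.
The solutions of the homogeneous system are generated in degree $(qD)^{O(1)}$.
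\item[\bf c)] \cite{Dube,KL,Lap}
The reduced Gr\"obner basis of the radical ideal $I(Z)$, for a monomial order that refines the degree,
has degree $D^{O(1)}$ and can be computed with $D^{O(1)}$ operations.
\item[\bf d)] \cite{GH}
With $D^{O(1)}$ operations one can compute the equidimensional parts of $Z$ and put them in Noether position.
Hence one can compute a finite subset of $Z$ that meets each irreducible component and,
if $Z$ is irreducible, a birational projection onto a hypersurface together with its inverse.
\end{itemize}
\end{proposition}

\begin{definition}
Let $M:=d^{n+3}$ and $R:=\F[\xi_1,\ldots,\xi_n]/\fm^{M+1}$, where $\fm:=(\xi_1,\ldots,\xi_n)$.
A point $z\in\dom f$ is \df{regular} if $h'_f(z)\neq 0$.
At such a point we put $x_i=z_i+\xi_i$ for $i\leq n$ and solve $h_f=0$ for the power series $x_{n+1}$ with constant term $z_{n+1}$.
The \df{jet} $j_zf\in R^{N+1}$ is the resulting expansion of the column vector $(f_0,\ldots,f_N)^\top$.
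\END
\end{definition}

With $\eta:=1/h'_f$ and $\partial_i:=\partial/\partial x_i$, the derivation $\partial/\partial\xi_i$ is given by
$D_i:=\partial_i-\eta\,(\partial_ih_f)\,\partial_{n+1}$, and $D_i\eta=-\eta^2D_ih'_f$.
By Taylor's formula the coefficients of $j_zf$ are therefore polynomials in $z$ and $\eta$ of degree $O(dM)$.
They can be computed with $d^{O(1)}$ operations.

\section{Isomorphisms from jets}
\label{sec:jets}

Let $f,g\in\cM(n,d)$. We do not distinguish between a matrix and its class in $\operatorname{PGL}_{N+1}(\F)$.

\begin{definition}
A matrix $A\in\GL_{N+1}(\F)$ \df{matches} at the regular point $z\in\dom f$ if
\begin{equation}
\label{eqn:match}
A\cdot j_zf=u\cdot\varphi(j_{z'}g)
\end{equation}
for some regular point $z'\in\dom g$, unit $u\in R$ and $\F$-algebra automorphism $\varphi$ of $R$.
\END
\end{definition}

\begin{proposition}
\label{prp:jets}
There is an integer $\Delta=d^{O(1)}$, depending only on $n$ and $d$, such that the following holds.
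\begin{itemize}
\item[\bf a)] If $z$ is regular, then the entries of $j_zf$ are linearly independent over~$\F$.
\item[\bf b)] If $A$ matches at some point, then $A\in\cP(f,g)$.
\item[\bf c)] Each $A\in\cP(f,g)$ matches at a regular point $z$ with $z_1,\ldots,z_n\in\{1,\ldots,\Delta\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that a polynomial $\Psi$ of degree at most $e$ does not vanish identically on $\dom f$.
The resultant of $h_f$ and $\Psi$ with respect to $x_{n+1}$ is a non-zero polynomial in $x_1,\ldots,x_n$ of degree at most $de$,
and it lies in the ideal $(h_f,\Psi)$.
Hence the expansion of $\Psi$ at $z$ has order at most~$de$.
Taking $e=d$ proves~a).

b) By B\'ezout's inequality $\deg(\img g)\leq d^{n+1}$, so $\img g$ is the zero set of forms $G$ of degree at most $d^{n+1}$.
By \eqref{eqn:match} the polynomial $G(Af)$ has order greater than $M$ at~$z$.
Its degree is at most $d^{n+2}$, so it vanishes on $\dom f$.
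Thus $A(\img f)\subseteq\img g$, and both sides are irreducible of dimension~$n$.

c) The maps $Af$ and $g$ make the function fields of $\dom f$ and $\dom g$ finite extensions of the function field of $\img g$.
A compositum is the function field of an $n$-dimensional variety $Y\subset\dom f\times\dom g$
that dominates both factors and on which $Af(x)$ and $g(x')$ are proportional.
Since $g$ is generically finite, $Y$ is a component of the zero set of $h_f(x)$, $h_g(x')$ and the $2\times2$ minors of $(Af(x)\,|\,g(x'))$.
Therefore $\deg Y\leq(2d)^{2n+2}$.

As $f$ is generically finite and the characteristic is zero, the matrix $(f\,|\,D_1f\,|\cdots|\,D_nf)$
has a minor of size $n+1$ that does not vanish identically on $\dom f$.
Multiplying it by $(h'_f)^n$ gives a polynomial~$\iota(x)$. The polynomial
\[
\rho:=h'_f(x)\,h'_g(x')\,g_0(x')\,\iota(x)
\]
has degree $O(d)$ and is not identically zero on~$Y$.
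By B\'ezout's inequality, each of the functions $x_{n+1},x'_1,\ldots,x'_{n+1},\rho$ on $Y$
is a root of an irreducible polynomial $Q(x_1,\ldots,x_n,t)$ of degree $d^{O(1)}$.
Take the product of the leading coefficients and the discriminants of these polynomials with respect to $t$,
and of the constant coefficient of the one that belongs to~$\rho$.
This product is non-zero and its degree is less than some $\Delta=d^{O(1)}$ that depends only on $n$ and~$d$.
So it is non-zero at some $a\in\{1,\ldots,\Delta\}^n$.

Put $x_i=a_i+\xi_i$ for $i\leq n$. By Hensel's lemma each $Q$ has all its roots in $\F[[\xi]]$.
We obtain an embedding of the coordinate ring of $Y$ into $\F[[\xi]]$ under which $\rho$ becomes a unit.
The points $z:=x(0)$ and $z':=x'(0)$ are regular.
Since $g_0(z')\neq0$, we have $Af(x(\xi))=u(\xi)\,g(x'(\xi))$ for some $u\in\F[[\xi]]$.
Let $J$ be the Jacobian matrix of $x'_1,\ldots,x'_n$ at $\xi=0$. Differentiating gives
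\[
A\cdot(f\,|\,D_1f\,|\cdots|\,D_nf)(z)=(g\,|\,D_1g\,|\cdots|\,D_ng)(z')\cdot
\begin{pmatrix}u(0)&*\\0&u(0)J\end{pmatrix},
\]
where the $D_i$ on the right are formed with $h_g$.
The left side has rank $n+1$, so $u(0)\neq0$ and $J$ is invertible.
Now \eqref{eqn:match} holds with $\varphi(\xi_i):=x'_i(\xi)-z'_i$.
\end{proof}

\begin{example}
\label{exm:scroll}
Consider the scroll $f=(1:x_1:\ldots:x_1^{a+1}:x_2:x_1x_2)$.
For each polynomial $p$ of degree at most $a$,
the reparametrization $(x_1,x_2)\mapsto(x_1,x_2+p(x_1))$ comes from an element of $\cP(f,f)$.
For $p=x_1^a$ it agrees with the identity up to order $a-1$ at the origin.
So jets of bounded order do not determine a projective isomorphism,
and $\cP(f,g)$ cannot be covered by families with a bounded number of parameters.
\END
\end{example}

\section{Reduction to unipotent orbits}
\label{sec:red}

In this section we fix a regular point $z\in\dom f$, separate the unknowns in \eqref{eqn:match} into
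boundedly many parameters and an element of a unipotent group, and state our theorems.

We order the monomials of $R$ by degree and then lexicographically.
The \df{initial monomial} of a non-zero element is its smallest monomial.
By Proposition~\ref{prp:jets}a, the elements in the span of the entries of $j_zf$ have $N+1$ initial monomials $\mu_0<\cdots<\mu_N$.
We call $r\in R^{N+1}$ \df{echelon} if each $r_i$ is $\mu_i$ plus a combination of larger monomials.
Let $B(r)$ be the square matrix whose $(i,j)$ entry is the coefficient of $\mu_j$ in~$r_i$.
If the span of the entries of $r$ has initial monomials $\mu_0,\ldots,\mu_N$,
then $B(r)$ is invertible and $B(r)^{-1}r$ is echelon.

\begin{definition}
\label{def:U}
Let $G_1$ be the group of upper unitriangular matrices of size $N+1$.
Let $G_2$ be the group of maps $r\mapsto u\,\varphi(r)$ on $R$,
where $u\in1+\fm$ and the automorphism $\varphi$ acts trivially on $\fm/\fm^2$.
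The group $U:=G_1\times G_2$ acts on $R^{N+1}$ by $(C,\delta)\cdot r=C\,\delta(r)$.
We write $C_\gamma$ for the first component of $\gamma\in U$; it is the map induced on $(R/\fm)^{N+1}$.
We put
\[
B_f:=B(j_zf)\qquad\text{and}\qquad v:=B_f^{-1}j_zf.
\]
For a regular point $z'\in\dom g$ and an $n\times n$ matrix $L$,
let $L(j_{z'}g)$ be the result of substituting $L\xi$ for~$\xi$.
Let $\cI\subset\F^{n^2+n+3}$ be the set of all $c=(z',\eta,L,\zeta)$ such that, with $r_c:=L(j_{z'}g)$,
\[
h_g(z')=0,\qquad \eta\,h'_g(z')=1,\qquad \zeta\,\det L\,\det B(r_c)=1 .
\]
For $c\in\cI$ and $\gamma\in U$ we define
\[
w(c):=B(r_c)^{-1}r_c
\qquad\text{and}\qquad
A(c,\gamma):=B(r_c)\,C_\gamma\,B_f^{-1}.
\tag*{$\vartriangleleft$}
\]
\end{definition}

Order the basis $\mu\,e_i$ of $R^{N+1}$ by increasing $\mu$ and then by decreasing $i$.
Then $U$ consists of lower unitriangular matrices of size $d^{O(1)}$, and it maps echelon vectors to echelon vectors.
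The Lie algebra of $G_2$ is spanned by the multiplications by non-constant monomials
and the derivations $\mu\,\partial/\partial\xi_i$ with $\deg\mu\geq2$.
On $\cI$ we have $B(r_c)^{-1}=\zeta\det L\operatorname{adj}B(r_c)$, so $w$ is a polynomial map of degree $d^{O(1)}$.
All these data can be computed with $d^{O(1)}$ operations in $k(z)$.

\begin{proposition}
\label{prp:red}
The matrices that match at $z$ are exactly the non-zero multiples of the matrices $A(c,\gamma)$,
where $c\in\cI$, $\gamma\in U$ and $\gamma v=w(c)$.
\end{proposition}

\begin{proof}
If $\gamma=(C,\delta)$ and $\gamma v=w(c)$, then $r_c=A(c,\gamma)\,\delta(j_zf)$.
Applying $\delta^{-1}$ gives \eqref{eqn:match}.

Conversely, suppose that \eqref{eqn:match} holds.
Let $L$ be the linear part of $\varphi$ and let $\lambda:=u(0)$.
Then $u\,\varphi=\lambda\,\delta^{-1}\circ L$ for some $\delta\in G_2$, and so $r:=L(j_{z'}g)$ satisfies
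\[
\lambda\,r=A\,B_f\,\delta(v).
\]
The vector $\delta(v)$ is echelon, and its entries have the same span as those of~$r$.
Hence $B(r)$ is invertible, and $z'$ and $L$ define a point $c\in\cI$.
The echelon vectors $w(c)$ and $\delta(v)$ have the same span, so $w(c)=C\,\delta(v)$ for some $C\in G_1$.
Since the entries of $\delta(v)$ are linearly independent, we find that $AB_f=\lambda\,B(r)\,C$.
\end{proof}

It remains to find those $c$ for which $w(c)$ lies in the orbit of~$v$.
In the following theorem the number of parameters is fixed, whereas the dimension and the nilpotency class of the group are not.

\begin{theorem}
\label{thm:orbit}
Fix $s$, and suppose that we are given the following data over $k$, where $D\geq 2$:
\begin{itemize}
\item a basis of a Lie algebra $\fu$ of strictly lower triangular $m\times m$ matrices, and a vector $v\in k^m$;
\item equations of degree at most $D$ for a closed set $\cI\subset\F^s$;
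\item a polynomial map $w\colon\F^s\to\F^m$ of degree at most~$D$.
\end{itemize}
Let $U:=\exp\fu$. Then $\cJ:=\{c\in\cI\mid w(c)\in Uv\}$ is closed of degree $(mD)^{O(1)}$.
With $(mD)^{O(1)}$ operations one can compute generators of its ideal and a matrix $\sigma$ of polynomials
such that $\sigma(c)\in U$ and $\sigma(c)\,v=w(c)$ for all $c\in\cJ$.
\end{theorem}

\begin{example}
\label{exm:blow}
Solving $\gamma v=w$ one coordinate at a time leads to exponential degrees for two separate reasons.

First, let $U$ be the full unitriangular group and $v=e_1$.
In terms of matrix units, let $X_j:=E_{j,1}+E_{j+1,j}$ for $2\leq j<m$ and $X_m:=E_{m,1}$.
If $w_1=1$, then the equation $\exp(t_2X_2)\cdots\exp(t_mX_m)\,v=w$ gives $t_2=w_2$ and $t_{j+1}=w_{j+1}-t_j^2/2$.
Thus $t_m$ has degree $2^{m-2}$, although another element of the same coset of the stabilizer is linear in~$w$.

Second, let $U=\F^r$ act by translation in $t$ on the vectors $(1,a_1,b_1,\ldots,a_r,b_r)$ with
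$a_1=t_1$, $b_i=t_i^2$ and $a_{i+1}=t_{i+1}-t_i^2$.
Successive substitution in $t_{i+1}=a_{i+1}+t_i^2$ gives degree $2^i$.
On the orbit, however, $t_{i+1}=a_{i+1}+b_i$.

Algorithm~\ref{alg:orbit} therefore normalizes modulo the stabilizer
and reduces modulo the equations found so far.
We shall prove that these two measures always suffice.
\END
\end{example}

\begin{algo}
\label{alg:main}\
\begin{itemize}
\item {\bf Input.} Maps $f,g\in\cM(n,d)$ with the same $N$.
\item {\bf Output.} A finite set $\cA\subseteq\cP(f,g)$ and the Lie algebra of $\cP(f,f)$.
\item {\bf Method.} Put $\cA:=\emptyset$. For each regular point $z\in\dom f$ with $z_1,\ldots,z_n\in\{1,\ldots,\Delta\}$:
\begin{enumerate}
\item Compute $U$, $v$, $\cI$ and $w$ as in Definition~\ref{def:U}.
\item Compute $\cJ$ and $\sigma$ as in Theorem~\ref{thm:orbit}.
\item Compute a finite subset of $\cJ$ that meets each irreducible component.
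For each of its points~$c$, add $A(c,\sigma(c))$ to~$\cA$.
\end{enumerate}
Finally, find all matrices $a$ such that the minors of size $n+2$ of
$(af\,|\,f\,|\,D_1f\,|\cdots|\,D_nf)$ vanish on $\dom f$.
Return $\cA$ and the space of these matrices modulo scalars.
\END
\end{itemize}
\end{algo}

We write $\cP(f,f)^\circ$ for the identity component of $\cP(f,f)$. It is determined by its Lie algebra.

\begin{theorem}
\label{thm:main}
Fix $n\geq1$, and let $f,g\in\cM(n,d)$.
\begin{itemize}
\item[\bf a)] Algorithm~\ref{alg:main} is deterministic and takes $d^{O(1)}$ operations.
It returns the Lie algebra of $\cP(f,f)$ and a finite set $\cA$ such that
\[
\cP(f,g)=\bigcup_{A\in\cA}A\cdot\cP(f,f)^\circ .
\]
In particular, it decides whether $\img f$ and $\img g$ are projectively isomorphic over $\F$,
and it lists all isomorphisms if there are finitely many.
\item[\bf b)] If $k=\Q$, then a randomized algorithm with error probability at most $1/3$
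decides whether $\cP(f,g)=\emptyset$ in time polynomial in $d$ and the bit size of the coefficients.
\end{itemize}
\end{theorem}

\begin{remark}
Both irreducibility and the bound on the dimension matter.
To a graph on $\{0,\ldots,N\}$ with minimal valency at least two,
associate the union of the lines in $\P^N$ that join adjacent coordinate points.
Its singular points are the coordinate points,
so two such curves are projectively isomorphic if and only if the graphs are isomorphic.
Hence Theorem~\ref{thm:main}b for reducible curves would put graph isomorphism in randomized polynomial time.
If $n$ is not fixed, then the equivalence of cubic forms is already at least as hard as graph isomorphism \cite{AS}.
\END
\end{remark}

\section{Applications of the algorithm}
\label{sec:app}

We first require the isomorphisms to respect a quadric or a dual quadric.
Let $\Theta$ be the symmetric square of $\F^{N+1}$ or of its dual, with the natural action of $\GL_{N+1}(\F)$.

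\begin{corollary}
\label{cor:tensor}
Let $\theta\in\Theta$ be non-zero and defined over $k$.
Theorem~\ref{thm:main} remains valid, with a modified algorithm,
if we restrict $\cP(f,g)$ and $\cP(f,f)$ to those $A$ for which $A\theta\in\F\theta$.
\end{corollary}

\begin{proof}
The condition $A(c,\gamma)\,\theta=\kappa\,\theta$ is equivalent to
\[
C_\gamma\,(B_f^{-1}\theta)=\kappa\,B(r_c)^{-1}\theta .
\]
The group $U$ acts on $\Theta$ through $G_1$, by unitriangular matrices in a suitably ordered basis.
We add $\kappa$ to the parameters, append $B_f^{-1}\theta$ to $v$, and append $\kappa\,B(r_c)^{-1}\theta$ to~$w$.
For the Lie algebra we add the linear condition $a\theta\in\F\theta$.
The proof of Theorem~\ref{thm:main} now applies without change.
\end{proof}

Let $y_0,\ldots,y_N$ be the coordinates that are dual to the basis $e_0,\ldots,e_N$.
We obtain the \df{affine isomorphisms} for $\theta=y_0^2$,
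and the \df{Euclidean similarities} for $\theta=e_1^2+\cdots+e_N^2$.
For the \df{M\"obius isomorphisms} between varieties that lie on no sphere or hyperplane,
we compose $f$ and $g$ with the inverse stereographic projection as in \cite[Section~6]{JLS}
and let $\theta$ be the equation of the M\"obius quadric.
Thus all isomorphism problems considered in \cite{JLS} are solved in characteristic zero,
including those in the three base cases left open there.

\begin{remark}
Suppose that $k\subseteq\mathbb{R}$, that sign tests are allowed, and that $f$ and $g$ are birational parametrizations.
If $A$ is real, then the variety $Y$ in the proof of Proposition~\ref{prp:jets}c is the graph of a real rational map,
and so the point $c$ in Proposition~\ref{prp:red} is real.
Conversely, a real point $c\in\cJ$ gives the real matrix $A(c,\sigma(c))$.
Hence a real isomorphism of any of the above kinds exists if and only if one of the sets $\cJ$ has a real point.
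This can be decided with $d^{O(1)}$ operations, since the number of variables is fixed \cite[Chapter~13]{BPR}.
\END
\end{remark}

Our second application does not refer to a given polarization.
Recall that each smooth projective variety of dimension $n$ embeds in $\P^{2n+1}$.

\begin{corollary}
\label{cor:gt}
Fix $n$ and $r$. Let $X,X'\subset\P^r$ be smooth geometrically irreducible varieties of dimension $n$ and of general type,
given as zero sets of forms over $k$ of degree at most~$d$.
Then all birational maps $X\dashrightarrow X'$ over $\F$ can be computed with $d^{O(1)}$ operations.
If $k=\Q$, then birational equivalence over $\F$ is decidable in randomized polynomial time.
\end{corollary}

\begin{proof}
By \cite{HM,Tak,Tsu} there is an integer $\nu\geq2$, depending only on $n$,
such that $|\nu K|$ defines a birational map onto its image for each smooth projective $n$-fold of general type.
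Birational maps preserve pluricanonical forms.
Thus the birational maps $X\dashrightarrow X'$ correspond to the projective isomorphisms between the two $\nu$-canonical images.
There are finitely many, by Matsumura's theorem (see \cite{Poo}).
It suffices to present the $\nu$-canonical map of $X$ as an element of $\cM(n,d^{O(1)})$.

Let $S$ be the homogeneous coordinate ring of $\P^r$, let $S_X:=S/I(X)$, and put
\[
\omega:=\operatorname{Ext}^{r-n}_S(S_X,S(-r-1)),\qquad
E:=\Hom\bigl(\Hom(\omega^{\otimes(\nu-1)},S_X),\,\omega\bigr).
\]
The sheaf of $E$ is $\mathcal{O}_X(\nu K)$.
The canonical module $\omega$ is torsion free over $S_X$ and has depth at least two, so the same holds for~$E$.
Therefore $E_0=H^0(X,\nu K)$.
A non-zero homogeneous element of $\Hom(E,S_X)$ is injective, since $E$ has rank one.
It maps a basis of $E_0$ to forms that define the $\nu$-canonical map.
Once $I(X)$ is known, these modules are obtained by a bounded number of syzygy computations.
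By Proposition~\ref{prp:tools}b, each of them is linear algebra of polynomial size and has output of polynomial size.
Finally, we replace $X$ with a birational hypersurface by Proposition~\ref{prp:tools}d and apply Theorem~\ref{thm:main}.
The proof of its part b) covers this preparation as well.
\end{proof}

\section{The proofs of the theorems}
\label{sec:proofs}

We begin with Theorem~\ref{thm:orbit} and use its notation.
Let $\pi_j\colon\F^m\to\F^j$ be the projection to the first $j$ coordinates.
Since $U$ is lower triangular, it acts on $\F^j$ and $\pi_j$ is equivariant.
The stabilizer of $\pi_jv$ is $\exp\fu_j$, where
\[
\fu_j:=\{X\in\fu\mid\pi_j(Xv)=0\}.
\]
We call $j$ a \df{jump} if $\fu_j\neq\fu_{j-1}$.
In that case we choose $X_j\in\fu_{j-1}$ such that $(X_jv)_j=1$.

The \df{depth} of a matrix position $(a,b)$ with $a>b$ is $a-b$.
We fix a total order on these positions in which the depth is non-decreasing.
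The \df{pivots} of a subalgebra $\fh\subseteq\fu$ are the first non-zero positions of its non-zero elements.
Let $(Y_p)_p$ be the reduced echelon basis of $\fh$, indexed by the pivots.
Thus $Y_p$ has entry $1$ at $p$, and it vanishes at all earlier positions and at the other pivots.

\begin{lemma}
\label{lem:nf}
Each coset $\gamma\exp\fh$ with $\gamma\in U$ contains exactly one matrix $\nf_\fh(\gamma)$ that vanishes at all pivots of $\fh$.
If $\gamma$ is a unitriangular matrix of polynomials of degree at most $e$ in $s$ variables,
then with $(me)^{O(1)}$ operations one can compute a matrix of degree at most $me$
that specializes to $\nf_\fh(\gamma(c))$ whenever $\gamma(c)\in U$.
\end{lemma}

\begin{proof}
Suppose that the first non-zero entry of $Y$ is $t$, at position $p$.
Multiplying a unitriangular matrix on the right by $\exp Y$ adds $t$ at position $p$ and leaves the earlier positions unchanged.
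This proves uniqueness.
For existence, run through the pivots in increasing order and replace $\gamma$ with $\gamma\exp(-\gamma_pY_p)$.
Each step preserves the property that the entries of depth $i$ have degree at most~$ie$.
\end{proof}

\begin{algo}
\label{alg:orbit}\
\begin{itemize}
\item {\bf Input.} The data $\fu$, $v$, $\cI$ and $w$ of Theorem~\ref{thm:orbit}.
\item {\bf Output.} The ideal of $\cJ$ and the matrix $\sigma$.
\item {\bf Method.} Let $\cJ_0:=\cI$ and let $\sigma_0$ be the identity matrix. For $j=1,\ldots,m$:
\begin{enumerate}
\item Put $\psi_j:=w_j-(\sigma_{j-1}v)_j$.
\item If $j$ is a jump, then put $\cJ_j:=\cJ_{j-1}$ and $\sigma_j:=\nf_{\fu_j}(\sigma_{j-1}\exp(\psi_jX_j))$.\\
Otherwise, put $\cJ_j:=\cJ_{j-1}\cap\{\psi_j=0\}$ and $\sigma_j:=\sigma_{j-1}$.
\item Compute the Gr\"obner basis of $I(\cJ_j)$ as in Proposition~\ref{prp:tools}c,
and reduce the entries of $\sigma_j$ below the diagonal modulo this basis.
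\end{enumerate}
Return $I(\cJ_m)$ and $\sigma_m$.
\END
\end{itemize}
\end{algo}

\begin{lemma}
\label{lem:correct}
We have $\cJ_j=\{c\in\cI\mid\pi_jw(c)\in U\pi_jv\}$.
For all $c\in\cJ_j$, the matrix $\sigma_j(c)$ lies in $U$, vanishes at the pivots of $\fu_j$, and maps $\pi_jv$ to $\pi_jw(c)$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Let $c\in\cJ_{j-1}$.
The elements of $U$ that map $\pi_{j-1}v$ to $\pi_{j-1}w(c)$ are the matrices $\sigma_{j-1}(c)\exp X$ with $X\in\fu_{j-1}$.
The $j$-th coordinate of $\sigma_{j-1}(c)\exp(X)\,v$ equals $(\sigma_{j-1}(c)v)_j+(Xv)_j$.
So we have to solve $(Xv)_j=\psi_j(c)$.
If $j$ is a jump, then $X=\psi_j(c)X_j$ is a solution.
Otherwise $(Xv)_j=0$ for all $X\in\fu_{j-1}$, and a solution exists if and only if $\psi_j(c)=0$.
Step~3 does not change the values on~$\cJ_j$.
\end{proof}

We have to bound the degrees in this algorithm.
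Let $K:=\F((\tau))$. For $a\in K$, let $|a|:=\max(0,-\operatorname{ord}_\tau a)$ be its \df{pole order}.
The pole order of a vector or matrix is the maximum over its entries.
The derivation $\partial:=\tau\,d/d\tau$ satisfies $|\partial a|=|a|$, because the characteristic is zero.

\begin{lemma}
\label{lem:cramer}
Let $\gamma\in U(K)$ and $y:=\pi_j(\gamma v)$.
There exists $X\in\fu\otimes K$ such that $Xy=\partial y$ and $|X|\leq m\,|y|$.
\end{lemma}

\begin{proof}
Consider the linear map $\Phi_y\colon X\mapsto Xy$.
In a fixed basis of $\fu$, its entries are linear forms in $y$ with constant coefficients.
With $y_0:=\pi_jv$ we have $\Phi_y=\gamma\circ\Phi_{y_0}\circ\operatorname{Ad}(\gamma)^{-1}$.
Hence $\Phi_y$ and $\Phi_{y_0}$ have the same rank $\rho\leq m$.
The vector $\partial y=(\partial\gamma)\gamma^{-1}y$ lies in the image of $\Phi_y$, since $(\partial\gamma)\gamma^{-1}\in\fu\otimes K$.
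If $\rho=0$, then we take $X=0$.

Otherwise, consider the non-zero vector $\omega:=\bigwedge^\rho\Phi_{y_0}$ in the $U$-module $\Hom(\bigwedge^\rho\fu,\bigwedge^\rho\F^j)$.
We have $\bigwedge^\rho\Phi_y=\gamma\,\omega$.
Let $E$ be the submodule generated by~$\omega$.
As $\fu$ acts nilpotently, $\omega\notin\fu E$.
So there is a linear form over $\F$ that vanishes on $\fu E$ and takes the value $1$ at~$\omega$.
It also takes the value $1$ at $\gamma\omega$, because $\gamma\omega-\omega\in\fu E\otimes K$.
In other words, an $\F$-linear combination of the $\rho\times\rho$ minors of $\Phi_y$ equals~$1$.
One of these minors therefore has $\operatorname{ord}_\tau\leq0$.
We solve $\Phi_y(X)=\partial y$ by Cramer's rule with this minor as the denominator.
The numerators are determinants of size $\rho$ whose entries have pole order at most~$|y|$.
\end{proof}

\begin{lemma}
\label{lem:growth}
If $\gamma\in U(K)$ vanishes at the pivots of $\fu_j$, then $|\gamma|\leq m^2\,|\pi_j(\gamma v)|$.
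\end{lemma}

\begin{proof}
Let $y$ and $X$ be as in Lemma~\ref{lem:cramer}, and put $e:=m\,|y|$.
The matrix $Z:=\gamma^{-1}(\partial\gamma-X\gamma)$ lies in $\fu\otimes K$ and annihilates $\pi_jv$.
Thus
\[
\partial\gamma=X\gamma+\gamma Z\qquad\text{with}\qquad Z\in\fu_j\otimes K .
\]
We show by induction on the position $p=(a,b)$ that $|\gamma_p|$ and $|Z_p|$ are at most $(a-b)\,e$.
The entry of the last equation at $p$ reads
\[
\partial\gamma_p-Z_p=\sum_{b\leq i<a}X_{ai}\,\gamma_{ib}+\sum_{b<i<a}\gamma_{ai}\,Z_{ib}.
\]
The entries of $\gamma$ and $Z$ on the right have smaller depth than $p$, and $\gamma_{bb}=1$.
So the right side has pole order at most $(a-b)\,e$.

If $p$ is a pivot of $\fu_j$, then $\gamma_p=0$, and the bound for $Z_p$ follows.
Suppose that $p$ is not a pivot.
Since $Z=\sum_qZ_qY_q$, the entry $Z_p$ is an $\F$-linear combination of the entries of $Z$ at earlier pivots.
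Hence $|Z_p|\leq(a-b)\,e$, and it follows that $|\gamma_p|=|\partial\gamma_p|\leq(a-b)\,e$.
\end{proof}

We say that a polynomial $\phi$ has \df{growth} at most $e$ on a closed set $C\subset\F^s$
if $|\phi(c)|\leq e\,|c|$ for all $c\in C(K)$.
The next lemma is Kronecker's classical representation of functions by fractions,
with growth in place of degree.

\begin{lemma}
\label{lem:frac}
Let $C\subset\F^s$ be irreducible of degree $\delta$, and let $\phi$ have growth at most $e$ on~$C$.
Then there are polynomials $\alpha$ and $\beta$ with $\deg\alpha<\delta$ and $\deg\beta<e+\delta$
such that $\alpha\neq0$ and $\alpha\phi=\beta$ in $\F[C]$.
\end{lemma}

\begin{proof}
We may assume that $C$ is not a point.
Choose $\dim C$ general linear forms $x=(x_1,x_2,\ldots)$.
They define a finite projection of degree $\delta$ that extends to the projective closure of~$C$.
Let $\ell$ be a further general linear form, so that $\F(C)=\F(x)(\ell)$.
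Let $\ell_i$ and $\phi_i$ be the images of $\ell$ and $\phi$ under the $\delta$ embeddings of $\F(C)$ into an algebraic closure of $\F(x)$.
We put
\[
Q(t):=\prod_i(t-\ell_i)\qquad\text{and}\qquad
\Psi(t):=\sum_i\phi_i\prod_{i'\neq i}(t-\ell_{i'}).
\]
Their coefficients lie in $\F(x)$ and are integral over $\F[x]$, so they are polynomials.

Now substitute $x=a/\tau$ for a general vector~$a$.
The $\delta$ points of $C$ over $a/\tau$ are vectors of Puiseux series of pole order at most one,
because the projection extends to the projective closure.
They become $K$-points when $\tau$ is replaced with a power of itself.
So the $\ell_i$ and the $\phi_i$ have pole orders at most $1$ and $e$, respectively.
It follows that $Q$ and $\Psi$ have total degrees at most $\delta$ and $e+\delta-1$ in $x$ and~$t$.
We take $\alpha:=(\partial Q/\partial t)(\ell)$ and $\beta:=\Psi(\ell)$.
\end{proof}

\begin{remark}
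\label{rmk:all}
Apply this construction to the coordinate functions on an affine chart of a variety of degree $\delta$ in $\P^N$,
choosing the linear forms over~$k$.
These functions have growth at most one and share the denominator~$\alpha$.
We obtain a birational map from the hypersurface $Q=0$ to the variety, whose components have degree at most~$\delta$.
This proves the claim about $\cM(n,d)$ in Section~\ref{sec:intro}.
\END
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
By Lemma~\ref{lem:correct}, Algorithm~\ref{alg:orbit} has the required output.
The properties of $\sigma_j$ in that lemma are polynomial identities on $\cJ_j$, so they also hold at its $K$-points.
Since $|w(c)|\leq D\,|c|$, Lemma~\ref{lem:growth} shows that the entries of $\sigma_j$ have growth at most
\[
e:=m^2D
\]
on $\cJ_j$. Consequently $\psi_j$ has growth at most $e$ on $\cJ_{j-1}$.
Notice that $e$ does not depend on~$j$.

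We first bound the degree of $\cJ_j$.
We maintain a list of irreducible varieties whose union is $\cJ_j$.
It starts with the components of $\cI$, which form generation~$0$.
If $j$ is not a jump, then each member $C$ on which $\psi_j$ does not vanish identically
is replaced with the components of $C\cap\{\psi_j=0\}$, which belong to the next generation.
These components have codimension one in~$C$.
Apply Lemma~\ref{lem:frac} to $C$ and~$\psi_j$.
As $\beta=\alpha\psi_j$ is not identically zero on $C$, they are also components of $C\cap\{\beta=0\}$.
So their degrees sum to at most $(e+\deg C)\deg C$.

Each member is replaced at most once.
Therefore the varieties of generation $i$ that occur during the whole run have total degree at most $\delta_i$, where
\[
\delta_0:=D^s\qquad\text{and}\qquad\delta_{i+1}:=(e+\delta_i)\,\delta_i .
\]
The dimension drops with each generation, so $i\leq s$.
We conclude that, for all $j$,
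\[
\deg\cJ_j\leq\delta_*:=\delta_0+\cdots+\delta_s=(mD)^{O(1)}.
\]
By Proposition~\ref{prp:tools}a and c, the ideals of $\cJ_j$ and of its irreducible components over $\F$
have Gr\"obner bases of degree $\delta_*^{O(1)}$.

Next we bound the degree of an entry $\phi$ of $\sigma_j$ after Step~3.
Let $C_1,\ldots,C_q$ be the components of $\cJ_j$, where $q\leq\delta_*$,
and let $G_{i1},G_{i2},\ldots$ be the Gr\"obner basis of $I(C_i)$.
Lemma~\ref{lem:frac} gives $\alpha_i$ and $\beta_i$ of degree less than $e+\delta_*$ such that the linear system
\[
\alpha_i\,\tilde\phi+\sum_lH_{il}\,G_{il}=\beta_i\qquad(1\leq i\leq q)
\]
in the unknown polynomials $\tilde\phi$ and $H_{il}$ has a solution with $\tilde\phi=\phi$.
By Proposition~\ref{prp:tools}b it has a solution of degree $(mD)^{O(1)}$.
For this solution $\alpha_i(\tilde\phi-\phi)$ lies in the prime ideal $I(C_i)$, and $\alpha_i$ does not.
Hence $\tilde\phi=\phi$ on $\cJ_j$.
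In characteristic zero, the Gr\"obner basis of $I(\cJ_j)$ over $k$ is also one over~$\F$.
The monomial order refines the degree, so the reduced polynomial $\phi$ satisfies $\deg\phi\leq\deg\tilde\phi$.

We have shown that the data at the end of each of the $m$ rounds have degree $(mD)^{O(1)}$,
with a bound that does not depend on the round.
The subalgebras $\fu_j$ and their echelon bases are found by linear algebra.
By Lemma~\ref{lem:nf} and Proposition~\ref{prp:tools}c, each round takes $(mD)^{O(1)}$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
a) By Propositions~\ref{prp:red} and~\ref{prp:jets}b we have $\cA\subseteq\cP(f,g)$.
The connected components of $\cP(f,g)$ are cosets of $\cP(f,f)^\circ$,
and we must show that each of them meets~$\cA$.

Let $A\in\cP(f,g)$.
By Proposition~\ref{prp:jets}c it matches at one of the points $z$ in Algorithm~\ref{alg:main}.
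By Proposition~\ref{prp:red} we have $A=A(c,\sigma(c)\gamma)$ for some $c\in\cJ$ and some $\gamma$ in the stabilizer $U_v$ of~$v$.
Let $C$ be an irreducible component of $\cJ$ that contains~$c$.
The group $U_v=\exp\fu_m$ is connected, and so the morphism
\[
C\times U_v\to\cP(f,g),\qquad(c',\gamma')\mapsto A(c',\sigma(c')\gamma')
\]
has connected image. This image contains both $A$ and an element of~$\cA$.

In characteristic zero, a matrix $a$ lies in the Lie algebra of the stabilizer of the cone over $\img f$
if and only if its linear vector field is tangent to the cone at a general point.
This is the condition in the last step of the algorithm.
There are $d^{O(1)}$ minors, and they give $d^{O(1)}$ linear equations for~$a$.

It remains to count the operations in the loop.
There are at most $d\Delta^n$ points~$z$.
For each of them we apply Theorem~\ref{thm:orbit} and Proposition~\ref{prp:tools}d with $s=n^2+n+3$ and $m,D=d^{O(1)}$.
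This takes $d^{O(1)}$ operations in $k(z)$.
For fixed $z_1,\ldots,z_n$, the possible values of $z_{n+1}$ are the simple roots of $h_f(z_1,\ldots,z_n,t)$.
These are the roots of a squarefree polynomial $\chi\in k[t]$ that is found by gcd computations.
Following \cite{D5}, we compute in $k[t]/(\chi)$ and split $\chi$ by a gcd whenever we test or invert a zero divisor.
This creates at most $d$ branches, and each step costs $d^{O(1)}$ operations in~$k$.

b) We use the standard simulation modulo a random prime \cite{Sch}.
Let $T=d^{O(1)}$ bound the number of operations, and let $b$ bound the bit size of the coefficients.
Represent each rational number as a pair of integers, without ever cancelling common factors.
Each operation at most doubles the bit size, up to an additive constant.
Hence the product of all non-zero numerators that are tested or inverted during the exact run
has at most $2^{O(T)}b$ prime factors.
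With probability at least $9/10$, a random prime with $O(T+\log b)$ bits is not among them.
Such a prime can be sampled in polynomial time with failure probability at most $1/10$.
We run the algorithm on the residues of the pairs modulo this prime, and stop after at most $T$ operations.
If the prime divides none of these numerators, then each test has the same outcome as in the exact run.
In particular, we learn whether $\cA$ is empty.
\end{proof}

\end{document}
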